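\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Exact small ball asymptotics]{Exact small ball asymptotics for the stochastic heat equation on open sets of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve the stochastic heat equation
\[
\partial_tu=\Delta u+(-\Delta)^{-\alpha/2}\dot W
\]
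with zero initial and Dirichlet data on an arbitrary open set $D\subset\R^d$ of finite volume. We find the exact first-order asymptotics of $-\log\P\{\sup_{[0,T]\times D}|u|\le\eps\}$ throughout the existence range $\alpha>d/2-1$. The answer is $\kappa T|D|\eps^{-(d+2)/(\alpha-d/2+1)}$ for $\alpha<d$ and $\kappa T|D|\eps^{-2}\log^3(1/\eps)$ for $\alpha=d$, where $\kappa$ depends only on $d$ and $\alpha$. For $\alpha>d$ it is $\Lambda_\alpha(D)T\eps^{-2}$. We also identify the constant in Chung's law of the iterated logarithm for $u$ in terms of $\kappa$, and show that the two-parameter Brownian sheet has a small ball constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a nonempty open set with finite Lebesgue measure $|D|$. It may be unbounded or disconnected, and nothing is assumed about its boundary. We study
\begin{equation}\label{SHE}
\begin{cases}
\partial_tu(t,x)=\Delta u(t,x)+\dot W_\alpha(t,x),&t>0,\ x\in D,\\
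u(t,x)=0,&t>0,\ x\in\partial D,\\
u(0,x)=0,&x\in D,
\end{cases}
\end{equation}
where $\dot W_\alpha=A^{-\alpha/2}\dot W$, $\dot W$ is space-time white noise, and $A=-\Delta$ has form domain $H^1_0(D)$. In terms of the eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ of $A$, its orthonormal eigenfunctions $f_n$, and independent Brownian motions $B_n$, the mild solution is
\begin{equation}\label{series}
u(t,x)=\sum_{n\ge1}\lambda_n^{-\alpha/2}f_n(x)\int_0^te^{-\lambda_n(t-s)}\,\d B_n(s).
\end{equation}
We assume Dalang's condition $\alpha>d/2-1$ and set
\[
\theta=\alpha-d/2+1,\qquad Q=(d+2)/\theta .
\]
Space-time white noise in dimension one is included as the case $\alpha=0$.

The closest earlier work is that of Hu and Lee \cite{HL}. They show that Dalang's condition is necessary and sufficient for a pointwise solution on bounded Lipschitz domains. For bounded $C^2$ domains and $\max\{0,d/2-1\}<\alpha<d/2$, they prove strong local nondeterminism and deduce that
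\begin{equation}\label{HLbound}
c\,\eps^{-Q}\le-\log\P\Big\{\sup_{[0,T]\times D}|u|\le\eps\Big\}\le C\eps^{-Q}.
\end{equation}
Using \cite{LX}, they also obtain a Chung-type law whose constant is unspecified and may depend on the point.

For nonlinear equations, the order $\eps^{-6}$ in the white noise case is due to Athreya, Joseph and Mueller \cite{AJM}. Chen \cite{C24,C26} treats colored noise on the torus and on compact manifolds, with exponents that do not match; for $\alpha>d/2$, the upper bound on the probability in \cite{C26} is the trivial one. Small ball constants are known to exist for several one-parameter processes, including fractional Brownian motion \cite{LL,Shao} and the solution of the white noise equation at a fixed spatial point \cite{KKM}. The question of a space-time constant is raised, for H\"older seminorms, in \cite[Remark 1.5]{FJK}.

Our aim is to replace \eqref{HLbound} by a limit, for every admissible $\alpha$ and every $D$.

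\subsection{Main results}
Note that $Q>2$, $Q=2$ or $Q<2$ according as $\alpha<d$, $\alpha=d$ or $\alpha>d$. Define
\[
g(\eps)=\begin{cases}
\eps^{-Q}&\text{if }d/2-1<\alpha<d,\\
\eps^{-2}\log^3(1/\eps)&\text{if }\alpha=d,\\
\eps^{-2}&\text{if }\alpha>d.
\end{cases}
\]

\begin{theorem}[Exact small ball asymptotics]\label{thm:main}
Let $D\subset\R^d$ be a nonempty open set with $|D|<\infty$, and let $\alpha>d/2-1$. For every $T>0$,
\[
\lim_{\eps\to0^+}\frac{-1}{g(\eps)}\log\P\Big\{\sup_{[0,T]\times D}|u|\le\eps\Big\}
=\begin{cases}
\kappa_{d,\alpha}\,T|D|&\text{if }\alpha\le d,\\
\Lambda_\alpha(D)\,T&\text{if }\alpha>d.
\end{cases}
\]
Here $\kappa_{d,\alpha}\in(0,\infty)$ depends only on $d$ and $\alpha$. The constant $\Lambda_\alpha(D)\in(0,\infty)$ is the exit rate of $W_\alpha(t,x)=\sum_n\lambda_n^{-\alpha/2}f_n(x)B_n(t)$ from the unit ball:
\[
\Lambda_\alpha(D)=\lim_{S\to\infty}\frac{-1}S\log\P\Big\{\sup_{[0,S]\times D}|W_\alpha|\le1\Big\}.
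\]
\end{theorem}

Thus the exponent $Q$ persists beyond $\alpha=d/2$, where the H\"older exponents of \cite{HL} saturate, and the transition occurs at $\alpha=d$. Up to and including that value the domain enters only through its volume, as in Weyl's law. Beyond it the constant is not proportional to the volume, since scaling gives $\Lambda_\alpha(aD)=a^{2\alpha-d}\Lambda_\alpha(D)$. The constants are characterized as limits; we do not evaluate them in closed form.

For the next result, let $\rho((t,x),(s,y))=|t-s|^{\theta/2}+\sum_i|x_i-y_i|^\theta$. It shows that the constant in \cite[Theorem 1.6]{HL} depends neither on the point nor on the domain.

\begin{theorem}[The constant in Chung's law]\label{thm:lil}
Let $D$ be as above and $d/2-1<\alpha<d/2$. For every $z_0\in(0,\infty)\times D$,
\[
\liminf_{r\to0^+}\frac{\sup_{\rho(z,z_0)\le r}|u(z)-u(z_0)|}{r(\log\log(1/r))^{-1/Q}}=(\kappa_{d,\alpha}\,v_\rho)^{1/Q}\qquad\text{a.s.,}
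\]
where $v_\rho=2^{d+1}\Gamma(1+2/\theta)\Gamma(1+1/\theta)^d/\Gamma(1+Q)$ is the volume of the unit $\rho$-ball in $\R^{1+d}$.
\end{theorem}

The critical rate is the one found by Talagrand \cite{T94} for the two-parameter Brownian sheet. Bilyk, Neumayer and Ullrich \cite{BNU} recently determined the order for any number of parameters. These results hold up to multiplicative constants. With two parameters, our argument gives a limit.

\begin{corollary}[Brownian sheet]\label{cor:sheet}
The standard Brownian sheet $\mathbb B$ satisfies
\[
\lim_{\eps\to0^+}\frac{-\eps^2}{\log^3(1/\eps)}\log\P\Big\{\sup_{[0,1]^2}|\mathbb B|\le\eps\Big\}=27\,\kappa_{1,1}.
\]
\end{corollary}

Obtaining a small ball constant from a correlation inequality and subadditivity goes back to Shao \cite{Shao}. Two further ingredients are needed here. The first is an estimate valid up to an arbitrary boundary, in which a factorization of the heat semigroup replaces the gradient bounds used in \cite{HL}. The second, for $\alpha=d$, is a subadditivity argument in the number of spatial scales.

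Section \ref{s:pre} collects Gaussian inequalities and decomposes $u$ into scales. Section \ref{s:est} proves the estimates up to the boundary. Section \ref{s:stat} constructs $\kappa_{d,\alpha}$ from a stationary field on $\R^{1+d}$. Section \ref{s:proofs} compares $u$ with this field and proves the main results.

\subsection{Notation}
All Gaussian fields are centered, and we take separable versions. We write $X\preceq Y$ if every finite linear combination of values of $X$ has variance at most that of the same combination for $Y$. The letters $Z,Z_k,Z_R$ denote independent standard normal variables. Constants $c,C\in(0,\infty)$ may vary between occurrences. We put
\[
\ell_j=2^{-j},\qquad I_R=[0,R^2]\times[0,R]^d,\qquad n(\eps)=\lfloor\theta^{-1}\log_2(1/\eps)\rfloor,
\]
so that $\eps\le\ell_{n(\eps)}^\theta<2^\theta\eps$.

\section{Preliminaries}\label{s:pre}

\subsection{Dirichlet heat kernel}
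Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The Dirichlet heat kernel $P_t$ of any open set $G$ is the transition density of killed Brownian motion. It is symmetric and smooth on $(0,\infty)\times G\times G$, and the Dynkin--Hunt formula \cite[Chapter 2]{CZ} gives
\begin{equation}\label{hunt}
\begin{gathered}
0\le P_t(x,y)\le p_t(x-y),\\
p_t(x-y)-P_t(x,y)\le\sup\{p_s(z):s\le t,\ |z|\ge\dist(y,G^c)\}.
\end{gathered}
\end{equation}
For $G=D$, the semigroup property also gives $P_t\le Ce^{-\lambda_1t}$ for $t\ge1$. Let $c_\alpha=1/(2\Gamma(\alpha+1))$. The function
\[
\mathcal C(h,x,y)=c_\alpha\int_0^\infty r^\alpha P_{r+h}(x,y)\,\d r
\]
is the kernel of $\frac12A^{-\alpha-1}e^{-hA}$. It is finite and continuous for $h\ge0$ because $\theta>0$. Hence \eqref{series} converges in $L^2(\Omega)$ and
\begin{equation}\label{cov}
\E[u(t,x)u(s,y)]=\mathcal C(|t-s|,x,y)-\mathcal C(t+s,x,y).
\end{equation}

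A Gaussian field on $G=D$ or $G=\R^d$ has \emph{symbol} $f(\lambda)$ if its covariance is the kernel of $f(A)$, where $A$ is the Dirichlet Laplacian of $G$. For space-time fields the symbol also depends on the two times. By the eigenfunction expansion or the Fourier transform, an inequality between the symbols of two spatial fields implies the relation $\preceq$.

\subsection{Gaussian inequalities}
For a Gaussian field $X$ and an index set $B$, let
\[
\phi(X;B,\eps)=\sup_{F\subset B\text{ finite}}-\log\P\Big\{\max_F|X|\le\eps\Big\}.
\]
For a separable version on $B$ this equals $-\log\P\{\sup_B|X|\le\eps\}$. We use two facts about a centered Gaussian measure on $\R^n$. Translating a symmetric convex set does not increase its measure (Anderson \cite{And}), and symmetric convex sets are positively correlated (Royen \cite{Roy}). They imply
\begin{gather}
X\preceq Y\text{ on }B\quad\Longrightarrow\quad\phi(X;B,\eps)\le\phi(Y;B,\eps),\label{and}\\
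\phi\Big(X;\bigcup_iB_i,\eps\Big)\le\sum_i\phi(X;B_i,\eps),\label{union}\\
\phi\Big(\sum_iX_i;B,\sum_i\eps_i\Big)\le\sum_i\phi(X_i;B,\eps_i).\label{sum}
\end{gather}
Here the families may be countable, and the $X_i$ are jointly Gaussian with a sum that converges pointwise in $L^2(\Omega)$. We also use the elementary bound
\begin{equation}\label{scalar}
-\log\P\{|Z|\le x\}\le C_px^{-p}\qquad\text{for all }x,p>0.
\end{equation}
The following principle is due to Li \cite{Li}.

\begin{lemma}\label{lem:neg}
Let $g$ be any of the three rates above. If $X,Y$ are jointly Gaussian and $\phi(Y;B,\eps)=o(g(\eps))$, then $\phi(X;B,\eps)/g(\eps)$ and $\phi(X+Y;B,\eps)/g(\eps)$ have the same upper limit and the same lower limit as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{sum}, $\phi(X+Y;B,(1+\eta)\eps)\le\phi(X;B,\eps)+\phi(Y;B,\eta\eps)$. Divide by the regularly varying function $g$, and let $\eps\to0$ and then $\eta\to0$. For the converse, write $X=(X+Y)-Y$.
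\end{proof}

\subsection{Decomposition into scales}
Define
\[
k_0(\lambda)=c_\alpha\int_1^\infty r^\alpha e^{-r\lambda}\,\d r,\qquad k_j(\lambda)=c_\alpha\int_{\ell_j^2}^{4\ell_j^2}r^\alpha e^{-r\lambda}\,\d r\quad(j\ge1).
\]
For $j\ge1$ and $\lambda\ge0$, and also for $j=0$ and $\lambda\ge\lambda_1$,
\begin{equation}\label{kj}
(1+\ell_j^2\lambda)^2k_j(\lambda)\le C\ell_j^{2\theta+d}e^{-\ell_j^2\lambda/2}.
\end{equation}
By \eqref{cov}, $u$ has the law of $\sum_{j\ge0}u_j$, where the $u_j$ are independent and have symbols $k_j(\lambda)(e^{-|t-s|\lambda}-e^{-(t+s)\lambda})$.

For $0\le a<b<\infty$, let $V_{a,b}$ be the stationary Gaussian field on $\R^{1+d}$ with
\[
\E[V_{a,b}(t,x)V_{a,b}(s,y)]=c_\alpha\int_a^br^\alpha p_{r+|t-s|}(x-y)\,\d r.
\]
We realize these fields so that they are additive in the interval $(a,b)$ and independent for disjoint intervals. They satisfy
\begin{equation}\label{scale}
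\{V_{\ell^2a,\ell^2b}(\ell^2t,\ell x)\}\overset{\rm law}=\{\ell^\theta V_{a,b}(t,x)\}.
\end{equation}
Put $V=V_{0,1}$, $V_j=V_{\ell_j^2,4\ell_j^2}$ and $V^{(n)}=\sum_{j=1}^nV_j$. The symbol of $V_j$ is $k_j(\lambda)e^{-|t-s|\lambda}$. The spectral density $F$ of $V$ satisfies
\begin{equation}\label{density}
F(\tau,\xi)\asymp\frac{|\xi|^2}{|\xi|^4+\tau^2}\int_0^1r^\alpha e^{-r|\xi|^2}\d r\asymp\frac{|\xi|^2}{|\xi|^4+\tau^2}(1+|\xi|^2)^{-\alpha-1}.
\end{equation}

\section{Small ball estimates up to the boundary}\label{s:est}

\subsection{A spatial estimate}
Let $G\subset\R^d$ be any open set, with heat kernel $P_t$. For $E\subset G$ define the smoothed volume
\[
|E|_\ell=\int_Ge^{-\dist(y,E)/\ell}\,\d y.
\]

\begin{lemma}\label{lem:space}
Let $X$ be a Gaussian field on $G$ with covariance $\sigma^2\ell^dP_{\ell^2/2}$. For all $p,\eps>0$ and $E\subset G$,
\[
\phi(X;E,\eps)\le C_{d,p}\,\ell^{-d}|E|_\ell\,(\sigma/\eps)^p.
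\]
\end{lemma}

\begin{proof}
By rescaling $G$ and $X$, assume $\sigma=\ell=1$. Fix $a\in\Z^d$, and set
\[
q_a=G\cap(a+[0,1)^d),\qquad w(x)=e^{-|x-a|},\qquad m_a=\int_Gw^2\le C_d.
\]
Define $s\in(0,2)$ by $1/s=1/p+1/2$, and fix an integer $N\ge2/s$. On $L^2(G)$ we have the factorization
\[
S:=w^NP_{1/8}=S_N\cdots S_1,\qquad S_i=w^iP_{1/(8N)}w^{1-i}.
\]
By \eqref{hunt}, the kernel of $S_i$ lies between $0$ and $w(x)e^{N|x-y|}p_{1/(8N)}(x-y)$. So its Hilbert--Schmidt norm is at most $Cm_a^{1/2}$. By H\"older's inequality for Schatten quasi-norms, the singular values $s_k$ of $S$ satisfy $(\sum_ks_k^{2/N})^{N/2}\le Cm_a^{N/2}$. Since $s\ge2/N$ and $m_a\le C_d$,
\[
\nu:=\sum_ks_k^s\le Cm_a^{Ns/2}\le Cm_a.
\]

Let $\zeta$ be a Gaussian vector in $L^2(G)$ with covariance $SS^*$, so that $\|\zeta\|_2^2=\sum_ks_k^2Z_k^2$. The field $x\mapsto\langle w^{-N}P_{1/8}(x,\cdot),\zeta\rangle$ has covariance $P_{1/2}$, so we may take it to be $X$. By \eqref{hunt} and the Cauchy--Schwarz inequality, $|X|\le C\|\zeta\|_2$ on $q_a$. Moreover $\|\zeta\|_2\le\eps$ if $s_k^2Z_k^2\le\eps^2s_k^s/\nu$ for all $k$. Using \eqref{scalar} and $p(1-s/2)=s$, we get
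\[
\phi(X;q_a,\eps)\le C\eps^{-p}\nu^{p/2}\sum_ks_k^{p(1-s/2)}=C\eps^{-p}\nu^{1+p/2}\le C\eps^{-p}m_a.
\]
Now apply \eqref{union} to the cubes that meet $E$. The sum of $e^{-2|y-a|}$ over these cubes is at most $Ce^{-\dist(y,E)}$, so the sum of the $m_a$ is at most $C|E|_1$.
\end{proof}

\subsection{Chaining in time}
The next lemma is a version of the standard chaining bound for small deviations; compare \cite{T95,AL}.

\begin{lemma}\label{lem:chain}
Let $\gamma>0$, and let $X$ be a Gaussian field on $[0,T]\times E$ that is $L^2$-continuous in time. Suppose that, for $p\in\{\gamma/2,2\gamma\}$ and all $s,t,\eps$,
\[
\phi(X(t,\cdot)-X(s,\cdot);E,\eps)\le M(\sigma|t-s|^{1/\gamma}/\eps)^p.
\]
Then $\phi(X-X(0,\cdot);[0,T]\times E,\eps)\le C_\gamma MT(\sigma/\eps)^\gamma$ for all $\eps>0$.
\end{lemma}

\begin{proof}
By scaling, assume $T=\sigma=1$. For dyadic $t$, the field $X(t,\cdot)-X(0,\cdot)$ is a sum of increments over dyadic intervals, at most one of each length $2^{-k}$, $k\ge0$. Let $k_*=\gamma\log_2(1/\eps)\in\R$ and $\eps_k=c_\gamma\eps2^{-|k-k_*|/(4\gamma)}$, with $c_\gamma$ so small that $\sum_k\eps_k\le\eps$. Require each of the $2^k$ increments of length $2^{-k}$ to be bounded by $\eps_k$. Use $p=\gamma/2$ for $k\le k_*$ and $p=2\gamma$ for $k>k_*$. By the correlation inequality, the quantity to be estimated is at most
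\[
CM2^{k_*}\Big(\sum_{k\le k_*}2^{-3(k_*-k)/8}+\sum_{k>k_*}2^{-(k-k_*)/2}\Big)\le CM\eps^{-\gamma}.\qedhere
\]
\end{proof}

Lemmas \ref{lem:space} and \ref{lem:chain}, together with \eqref{and}, give our basic estimate.

\begin{proposition}\label{prop:basic}
Let $G=D$ or $G=\R^d$. Suppose that every increment $X(t+h,\cdot)-X(t,\cdot)$ of a Gaussian field on $[0,T]\times G$ has symbol at most $\sigma^2h^{2/\gamma}\ell^de^{-\ell^2\lambda/2}$. Then, for all $E\subset G$ and $\eps>0$,
\[
\phi(X-X(0,\cdot);[0,T]\times E,\eps)\le C_{d,\gamma}\,T\ell^{-d}|E|_\ell\,(\sigma/\eps)^\gamma.
\]
\end{proposition}

In particular, suppose that $X_j(0,\cdot)=0$ and that the increments of $X_j$ have symbol at most $C(h\lambda)^{2/\gamma}k_j(\lambda)$, where $\gamma\ge1$. By \eqref{kj} we may take $\sigma=C\ell_j^{\theta-2/\gamma}$, which gives
\begin{equation}\label{layer}
\phi(X_j;[0,T]\times E,\eps)\le CT|E|_{\ell_j}\,\ell_j^{\theta(\gamma-Q)}\eps^{-\gamma}.
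\end{equation}
The increments of $u_j$ and $V_j$ have symbol at most $2(1\wedge h\lambda)k_j(\lambda)$. Hence \eqref{layer} holds for $u_j$ and for $V_j-V_j(0,\cdot)$ with every $\gamma\ge2$. Applying Lemma \ref{lem:space} to $V_j(0,\cdot)$ with $p=\gamma$, we obtain for bounded $B\subset\R^{1+d}$
\begin{equation}\label{layerV}
\phi(V_j;B,\eps)\le C_{B,\gamma}\,\ell_j^{\theta(\gamma-Q)}\eps^{-\gamma}\qquad(\gamma\ge2).
\end{equation}
By \eqref{scale}, \eqref{and} and \eqref{sum}, it follows that
\begin{equation}\label{band}
\phi(V_{a,b};B,\eps)=O(\eps^{-2})\qquad\text{for fixed }0<a<b<\infty.
\end{equation}

\subsection{Summation over scales}

\begin{lemma}\label{lem:sum}
Fix $\gamma>0$. Suppose that jointly Gaussian fields $X_j$, $j\ge0$, satisfy $\phi(X_j;B,\eps)\le M\ell_j^{\theta(\gamma-Q)}\eps^{-\gamma}$ for all $\eps>0$.
\begin{enumerate}
\item If $\gamma>Q$, then $\phi(\sum_{j>n}X_j;B,\eps)\le CM\ell_n^{\theta(\gamma-Q)}\eps^{-\gamma}$ for $n\ge-1$.
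\item If $\gamma<Q$, then $\phi(\sum_{j\le n}X_j;B,\eps)\le CM\ell_n^{\theta(\gamma-Q)}\eps^{-\gamma}$.
\item If $\gamma=Q=2$, then $\phi(\sum_{j\le n}X_j;B,\eps)\le M(n+1)^3\eps^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{sum}. In the first two cases take $\eps_j=c\eps2^{-\delta|j-n|}$ with $0<\delta\gamma<\theta|\gamma-Q|$. In the third take $\eps_j=\eps/(n+1)$.
\end{proof}

\begin{proposition}\label{prop:vol}
If $\alpha\le d$, there is $C$ such that for all $T>0$ and $E\subset D$,
\[
\limsup_{\eps\to0}\frac{\phi(u;[0,T]\times E,\eps)}{g(\eps)}\le CT\,|\overline E\cap D|.
\]
\end{proposition}

\begin{proof}
Fix $J$. By \eqref{layer} with $\gamma=2$ and Lemma \ref{lem:neg}, we may discard the $u_j$ with $j<J$. For the others, $|E|_{\ell_j}\le|E|_{\ell_J}$. Split their sum at $n=n(\eps)$. Apply Lemma \ref{lem:sum} with $\gamma=2$ to the part $j\le n$, and with $\gamma=Q+1$ to the part $j>n$. This bounds the upper limit by $CT|E|_{\ell_J}$, with $C$ independent of $J$. Since $|D|<\infty$, dominated convergence gives $|E|_{\ell_J}\to|\overline E\cap D|$.
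\end{proof}

\section{The constant for the stationary field}\label{s:stat}

In this section $\alpha\le d$ and $\Phi(\eps)=\phi(V;I_1,\eps)$, which is finite by \eqref{layerV} and Lemma \ref{lem:sum}. We prove that
\begin{equation}\label{kappa}
\kappa_{d,\alpha}:=\lim_{\eps\to0}\Phi(\eps)/g(\eps)\quad\text{exists and lies in }(0,\infty).
\end{equation}

\subsection{The subcritical case}

\begin{proposition}
Statement \eqref{kappa} holds when $\alpha<d$.
\end{proposition}

\begin{proof}
Fix $\delta,\eta>0$, and let $N\ge2$ be an integer. By \eqref{scale} and \eqref{union},
\[
\phi(V_{0,N^{-2}};I_1,N^{-\theta}\delta)=\phi(V;I_N,\delta)\le N^{d+2}\Phi(\delta).
\]
Also $V_{N^{-2},1}\preceq V^{(n)}$ for $n=\lceil\log_2N\rceil$. Lemma \ref{lem:sum}(2) with $\gamma=2$ therefore gives
\[
\phi(V_{N^{-2},1};I_1,\eta N^{-\theta}\delta)\le CN^{d+2}(\eta\delta)^{-2}.
\]
The sum of these two bounds dominates $\Phi((1+\eta)N^{-\theta}\delta)$. Letting $N\to\infty$ and using the monotonicity of $\Phi$, we get
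\[
\limsup_{\eps\to0}\eps^Q\Phi(\eps)\le(1+\eta)^Q\big(\delta^Q\Phi(\delta)+C\eta^{-2}\delta^{Q-2}\big)<\infty.
\]
Take the lower limit as $\delta\to0$, and then let $\eta\to0$. Since $Q>2$, the limit exists.

By \eqref{density}, $F$ is bounded below on $[1,1+2\pi]^{1+d}$. By Parseval's identity, $(cZ_k)_{k\in\Z^{1+d}}\preceq V$ on $\Z^{1+d}$. Hence $\Phi(N^{-\theta})\ge\phi(V;I_N,1)\ge cN^{d+2}$, and the limit is positive.
\end{proof}

\subsection{The critical case: existence}
Now let $\alpha=d$, so that $2\theta=d+2$. Define
\[
L(n)=\limsup_{\eps\to0}\eps^2\phi(V^{(n)};I_1,\eps),\qquad L_*=\inf_{n\ge1}\frac{L(n)}{n^3}.
\]
These numbers are finite by \eqref{band}. We first bound $L(n)$ in terms of a single value of $\eps$.

\begin{lemma}\label{lem:finite}
There is $C$ such that for all $n\ge1$ and $\eps,\eta\in(0,1)$,
\[
(1+\eta)^{-2}L(n)\le\eps^2\phi(V^{(n)};I_1,\eps)+Cn2^{n\theta}\eps/\eta.
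\]
\end{lemma}

\begin{proof}
The field $X^\mu(t,x)=\mu^{-1/2}V^{(n)}(\mu t,x)$ has symbol $\sum_{j=1}^nk_j(\lambda)\mu^{-1}e^{-\mu\lambda|t-s|}$. The Fourier transform of $\mu^{-1}e^{-\mu\lambda|t|}$ is $2\lambda/(\mu^2\lambda^2+\tau^2)$, which decreases in $\mu$. So for $0<\nu<\mu:=\eps^2$ we have $X^\nu\overset{\rm law}=X^\mu+\sum_{j=1}^nY_j$, where the summands are independent and $Y_j$ is stationary with symbol
\[
k_j(\lambda)\big(\nu^{-1}e^{-\nu\lambda|t-s|}-\mu^{-1}e^{-\mu\lambda|t-s|}\big).
\]
Since $x-x^2/2\le1-e^{-x}\le x$, the increments of $Y_j$ have symbol at most $\mu h^2\lambda^2k_j(\lambda)$. By \eqref{kj}, Proposition \ref{prop:basic} applies with $\gamma=1$ and $\sigma=C\eps\ell_j^{\theta-2}$. The field $Y_j(0,\cdot)$ has symbol at most $k_j/\nu$, and we apply Lemma \ref{lem:space} to it with $p=1$. On $B_\nu=[0,1/\nu]\times[0,1]^d$ this gives
\[
\phi(Y_j;B_\nu,\eta/n)\le C\nu^{-1}\eps\ell_j^{-\theta}n/\eta+C_{n,\eta}\nu^{-1/2}.
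\]
Cover $B_\nu$ by $\lceil\mu/\nu\rceil$ translates of $B_\mu$, and note that $\phi(X^\mu;B_\mu,1)=\phi(V^{(n)};I_1,\eps)$. Then
\begin{align*}
\phi(V^{(n)};I_1,(1+\eta)\sqrt\nu)&=\phi(X^\nu;B_\nu,1+\eta)\\
&\le\lceil\mu/\nu\rceil\phi(V^{(n)};I_1,\eps)+C\nu^{-1}n2^{n\theta}\eps/\eta+C_{n,\eta}\nu^{-1/2}.
\end{align*}
Multiply by $\nu$ and let $\nu\to0$.
\end{proof}

\begin{proposition}\label{prop:crit}
If $\alpha=d$, then $\Phi(\eps)/g(\eps)\to L_*/(\theta\log2)^3$.
\end{proposition}

\begin{proof}
Let $n=n(\eps)$. We must show that $\eps^2\Phi(\eps)/n^3\to L_*$. Since $V^{(n)}\preceq V$ and $2^{n\theta}\eps\le1$, Lemma \ref{lem:finite} gives
\[
\eps^2\Phi(\eps)\ge(1+\eta)^{-2}L_*n^3-Cn/\eta.
\]
Thus the lower limit is at least $L_*$.

For the upper limit, fix $m\ge1$ and $\eta>0$, and put $k=\lfloor n/m\rfloor$. Group the first $km$ scales into the blocks $U_i=\sum_{im<j\le(i+1)m}V_j$, $0\le i<k$. We have $2^{im\theta}\eps/k\le1/k\to0$. So for small $\eps$ and all $i<k$, \eqref{scale} and \eqref{union} yield
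\begin{align*}
\phi(U_i;I_1,\eps/k)&=\phi(V^{(m)};I_{2^{im}},2^{im\theta}\eps/k)\\
&\le2^{im(d+2)}(L(m)+\eta)(2^{im\theta}\eps/k)^{-2}=(L(m)+\eta)k^2\eps^{-2}.
\end{align*}
Lemma \ref{lem:sum}(1) with $\gamma=3$ gives $\phi(\sum_{j>km}V_j;I_1,\eta\eps)\le C_{m,\eta}\eps^{-2}$. By \eqref{sum},
\[
\eps^2\Phi((1+\eta)\eps)\le(L(m)+\eta)(n/m)^3+C_{m,\eta}.
\]
Divide by $n^3$, let $\eps\to0$ and $\eta\to0$, and take the infimum over $m$.
\end{proof}

\subsection{The critical case: positivity}
We extract from $V$ a sum of bumps on boxes of equal volume and different shapes. This is Talagrand's strategy for the Brownian sheet \cite{T94}. The use of a Riesz product to bound such a sum follows Temlyakov \cite{Tem}.

\begin{proposition}
If $\alpha=d$, then $L_*>0$. Consequently \eqref{kappa} holds.
\end{proposition}

\begin{proof}
On $[0,1)^{1+d}$ let $h(t,x)=\sgn(\frac12-t)\sgn(\frac12-x_1)$. Choose $\chi\in C_c^\infty((0,1)^{1+d})$ such that $\psi=\partial_{x_1}\chi$ satisfies $\int h\psi=1$. Note that $\int\psi=0$. Let $M$ be a large even integer, to be fixed in Step 2. For $n\ge1$ and $0\le j\le n$ put
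\[
v=M^{-n(d+2)},\qquad b_j=M^{-j},\qquad t_j=vb_j^{-d}\le b_j^2.
\]
Let $\mathcal R_j$ be the grid partition of $[0,1)^{1+d}$ into $1/v$ boxes of duration $t_j$ and spatial side $b_j$. For a box $R$, let $h_R,\chi_R,\psi_R$ be the functions $h,\chi,\psi$ carried to $R$ by translating and dilating the coordinates, and extended by zero. Set
\[
X=\sum_{j=0}^n\sum_{R\in\mathcal R_j}Z_R\psi_R.
\]

\emph{Step 1: $c\sqrt v\,X\preceq V$, with $c$ independent of $n$.}
By \eqref{density} and summation of geometric series, $\sum_{j\ge0}F_j\le CF$, where
\[
F_j(\tau,\xi)=\frac{|\xi|^2}{|\xi|^4+\tau^2}\,\frac{b_j^{2d+2}}{(1+b_j^2|\xi|^2)^{d+2}}.
\]
Let $f=\sum_{R\in\mathcal R_j}a_R\psi_R$. Then $f=b_j\partial_{x_1}H$ with $H=\sum_{R\in\mathcal R_j}a_R\chi_R$, so
\begin{align*}
\int\frac{|\hat f|^2}{F_j}&\le b_j^{-2d}\int(|\xi|^4+\tau^2)(1+b_j^2|\xi|^2)^{d+2}|\hat H|^2\\
&\le Cb_j^{-2d}(b_j^{-4}+t_j^{-2})\,v\sum_Ra_R^2\le\frac Cv\sum_Ra_R^2.
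\end{align*}
The second inequality follows from Plancherel's theorem, because the weight is a polynomial and the $\chi_R$ have disjoint supports. Given a finitely supported signed measure $\nu$, take $a_R=\int\psi_R\,\d\nu$. Then $\sum a_R^2=\int f\,\d\nu$, and the Cauchy--Schwarz inequality on the Fourier side gives $v\sum_{R\in\mathcal R_j}a_R^2\le C\int F_j|\hat\nu|^2$. Summing over $j$, we obtain $v\Var(\int X\,\d\nu)\le C\Var(\int V\,\d\nu)$.

\emph{Step 2: $\sup|X|\ge\frac v2\sum_R|Z_R|$.}
Define
\[
r_j=\sum_{R\in\mathcal R_j}\sgn(Z_R)h_R,\qquad\Psi=\prod_{j=0}^n(1+r_j)\ge0.
\]
The following holds up to null sets. For fixed $t$, the function $r_i(t,\cdot)$ has mean zero on grid cubes of side $b_i$ and is constant on those of side $b_i/M=b_{i+1}$. For fixed $x$, the function $r_i(\cdot,x)$ has mean zero on grid intervals of length $t_i$ and is constant on those of length $t_i/M\ge t_{i-1}$. Integrating in $x$, finest factor first, shows that $\int\Psi=1$.

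Fix $R\in\mathcal R_j$. On $R$, the product $\prod_{i<j}(1+r_i)$ depends only on $t$ and has mean one on grid intervals of length $t_j/M$. Similarly, $\prod_{i>j}(1+r_i)$ depends only on $x$ and has mean one on grid cubes of side $b_j/M$. Divide each side of $R$ into $M$ equal parts. On each resulting sub-box $r_j$ is constant, the nonnegative functions $\Psi$ and $1+r_j$ have the same integral, and $\psi_R$ oscillates by at most $C_\psi/M$. Since $\int(1+r_j)\psi_R=v\sgn(Z_R)$, it follows that
\[
\Big|\int\Psi\psi_R-v\sgn(Z_R)\Big|\le2C_\psi v/M.
\]
Fix $M\ge4C_\psi$. Then $\sup|X|\ge\int\Psi X\ge\frac v2\sum_R|Z_R|$.

\emph{Step 3.}
There are $N=(n+1)/v$ boxes. Since $\E e^{-e^2|Z|}\le e^{-2}$, Markov's inequality gives $\P\{\sum_R|Z_R|\le e^{-2}N\}\le e^{-N}$. Let $\eps_n=c(n+1)\sqrt v$ with $c$ small. Steps 1 and 2 and \eqref{and} give $\Phi(\eps_n)\ge N$. As $\log(1/\eps_n)\asymp n$, we have $N\asymp g(\eps_n)$. Hence the limit in Proposition \ref{prop:crit} is positive.
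\end{proof}

\subsection{General index sets}

\begin{proposition}\label{prop:jordan}
Let $\alpha\le d$, and let $B\subset\R^{1+d}$ be bounded with $|\partial B|=0$. Then $\phi(V;B,\eps)/g(\eps)\to\kappa_{d,\alpha}|B|$.
\end{proposition}

\begin{proof}
By \eqref{scale}, $\phi(V;I_R,\eps)=\phi(V_{0,R^{-2}};I_1,R^{-\theta}\eps)$. By \eqref{band} and Lemma \ref{lem:neg}, we may replace $V_{0,R^{-2}}$ by $V$. Since $g(R^{-\theta}\eps)\sim R^{d+2}g(\eps)$, the claim holds for every translate of every $I_R$. Covering $B$ by small boxes of this form and using \eqref{union}, we see that the upper limit for $B$ is at most $\kappa_{d,\alpha}|B|$.

Now take one such box $I\supset B$. Then $\phi(V;B,\eps)\ge\phi(V;I,\eps)-\phi(V;I\setminus B,\eps)$. The upper bound for $I\setminus B$ gives the lower bound for $B$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Comparison in the interior}
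We compare $u$ and $V$ after adding a more regular field. A similar device is used for log-correlated fields in \cite{JSW}.

\begin{lemma}\label{lem:comp}
Let $B=[\delta,T]\times K$, where $0<\delta<T$ and $K\subset D$ is compact. There is a Gaussian field $Y$, independent of $u$ and $V$, such that $u\preceq V+Y$ and $V\preceq u+Y$ on $B$, and
\[
\phi(Y;B,\eps)\le C\eps^{-2},\qquad\Var(Y(t,x)-Y(s,y))\le C(|t-s|+|x-y|^2).
\]
\end{lemma}

\begin{proof}
Let $q_t(x,y)=p_t(x-y)-P_t(x,y)$ for $t>0$, and $q_t=0$ for $t\le0$. By \eqref{hunt}, $q$ is continuous on $\R\times D\times D$. It therefore solves $2\partial_tq=(\Delta_x+\Delta_y)q$ in the sense of distributions, also across $t=0$. The function
\[
H(h,x,y)=c_\alpha\int_1^\infty r^\alpha P_{r+h}(x,y)\,\d r-c_\alpha\int_0^1r^\alpha q_{r+h}(x,y)\,\d r
\]
solves the same equation for $h>-1$, and so does $\mathcal C$ for $h>0$. Both are smooth there, by hypoellipticity of the heat operator. By \eqref{cov}, the covariance of $u$ minus that of $V$ is
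\[
H(|t-s|,x,y)-\mathcal C(t+s,x,y).
\]

Multiply the first term by smooth cutoffs in $t-s,x,y$, and the second by smooth cutoffs in $t,s,x,y$, leaving both unchanged on $B\times B$. Expand them in Fourier series in these variables, with a large period $2\pi/\omega$. Write $\langle k\rangle=1+|k|$ and $N=3d+3$. The coefficients of the second term decay faster than any power. The first term is smooth apart from a corner at $t-s=0$, so its coefficients are $O(\langle m\rangle^{-2}\langle k\rangle^{-N}\langle l\rangle^{-N})$, where $m\in\Z$ and $k,l\in\Z^d$. Using $2|ab|\le|a|^2+|b|^2$, we find for every finitely supported signed measure $\nu$ on $B$ that
\[
\Big|\Var\int u\,\d\nu-\Var\int V\,\d\nu\Big|\le C\sum_{m,k}\langle m\rangle^{-2}\langle k\rangle^{-N}|\hat\nu(\omega m,\omega k)|^2.
\]
The right side is $\Var\int Y\,\d\nu$ for
\[
Y(t,x)=\sum_{k\in\Z^d}\langle k\rangle^{-N/2}\big(\xi_k(t)\cos(\omega k\cdot x)+\xi_k'(t)\sin(\omega k\cdot x)\big),
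\]
where the $\xi_k,\xi_k'$ are independent copies of a stationary Gaussian process $\xi$ with covariance $C\sum_m\langle m\rangle^{-2}\cos(\omega m(t-s))$. This proves both comparisons.

We have $\Var(\xi(t)-\xi(s))\le C|t-s|$, which gives the increment bound for $Y$. By \eqref{scalar} and Lemma \ref{lem:chain}, it also gives $\phi(\xi;[0,T],\eps)\le C\eps^{-2}$ for all $\eps>0$. Apply \eqref{sum} with $\eps_k=c\eps\langle k\rangle^{-d-1}$ to get $\phi(Y;B,\eps)\le C\eps^{-2}\sum_k\langle k\rangle^{2d+2-N}$. The last sum is finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Case 1: $\alpha\le d$.}
Let $K\subset D$ be a finite union of closed cubes, and let $B=[\delta,T]\times K$. Since $\eps^{-2}=o(g(\eps))$, Lemmas \ref{lem:comp} and \ref{lem:neg} and Proposition \ref{prop:jordan} give
\[
\phi(u;B,\eps)/g(\eps)\to\kappa_{d,\alpha}(T-\delta)|K|.
\]
This number bounds the lower limit for $[0,T]\times D$ from below. The rest of $[0,T]\times D$ is covered by $[0,\delta]\times D$ and $[0,T]\times(D\setminus K)$. By \eqref{union}, Proposition \ref{prop:vol} and $|\partial K|=0$, the upper limit is at most
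\[
\kappa_{d,\alpha}(T-\delta)|K|+C\delta|D|+CT|D\setminus K|.
\]
Let $\delta\to0$ and let $K$ exhaust $D$.

\emph{Case 2: $\alpha>d$.}
Here $Q<2$. Take independent Brownian motions $B_{j,n}$, and let $\xi_{j,n}(t)=\int_0^te^{-\lambda_n(t-s)}\d B_{j,n}(s)$. Since $\sum_j2\lambda k_j(\lambda)=\lambda^{-\alpha}$, we can realize $(u,W_\alpha)$ as $\sum_{j\ge0}(u_j,w_j)$, where
\[
(u_j,w_j)(t,x)=\sum_n\sqrt{2\lambda_nk_j(\lambda_n)}\,f_n(x)\,\big(\xi_{j,n}(t),B_{j,n}(t)\big).
\]
The increments of $w_j$ have symbol $2h\lambda k_j(\lambda)$. By \eqref{layer} and Lemma \ref{lem:sum}(1) with $\gamma=2$,
\[
0<a(S):=\phi(W_\alpha;[0,S]\times D,1)\le CS.
\]
Conditioning at time $S$, and using independent increments and Anderson's inequality, we get $a(S+S')\ge a(S)+a(S')$. Thus $a(S)/S$ converges to some $\Lambda_\alpha(D)\in(0,\infty)$; this step is classical, compare \cite{dA}. By Brownian scaling,
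\[
\eps^2\phi(W_\alpha;[0,T]\times D,\eps)=\eps^2a(T/\eps^2)\to\Lambda_\alpha(D)T.
\]

Since $\xi_{j,n}(t)-B_{j,n}(t)=-\lambda_n\int_0^t\xi_{j,n}(s)\,\d s$, an increment of this process has variance at most $\min\{\lambda_nh^2/2,4h\}$. So the increments of $u_j-w_j$ have symbol at most $8(h\lambda)^{2/\gamma}k_j(\lambda)$ for every $\gamma\in[1,2]$. Choose $\max\{1,Q\}<\gamma<2$. Then \eqref{layer} and Lemma \ref{lem:sum}(1) give $\phi(u-W_\alpha;[0,T]\times D,\eps)=O(\eps^{-\gamma})$. Lemma \ref{lem:neg} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lil}}
We follow the usual Borel--Cantelli scheme with independent scales, as in \cite{MR,LX}, keeping track of the constant.

\begin{proof}
Here $0<\theta<1$. Write $K=(\kappa_{d,\alpha}v_\rho)^{1/Q}$ and
\[
\psi(r)=r(\log\log(1/r))^{-1/Q},\qquad M(X,r)=\sup_{\rho(z,z_0)\le r}|X(z)-X(z_0)|.
\]
By Lemma \ref{lem:comp}, near $z_0$ we have $V+Y\overset{\rm law}=u+Y'$, where $Y'$ is independent of $u$ and $Y'\preceq\sqrt2\,Y$. By Kolmogorov's criterion, $M(Y,r)$ and $M(Y',r)$ are a.s.\ $O(r^{\beta/\theta})$ for each $\beta\in(\theta,1)$, and hence $o(\psi(r))$. It therefore suffices to treat $V$, with $z_0=0$.

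For $z-z'=(t,x)$ and $\delta=|t|+|x|^2$, the covariance formula gives
\[
\Var(V_{a,b}(z)-V_{a,b}(z'))\le C\int_a^br^{\theta-1}\Big(1\wedge\frac\delta r\Big)\d r\le C\min\{(b\delta)^{\theta/2},a^{\theta-1}\delta\}.
\]
Dudley's entropy bound then yields
\begin{equation}\label{dudley}
\E M(V_{0,b},1)\le Cb^{\theta/4},\qquad\E M(V_{a,b},1)\le Ca^{(\theta-1)/2}.
\end{equation}
Also, $V_{1,b}-V_{1,b}(0)$ converges in $L^2(\Omega)$ to a field $\widetilde V$ as $b\to\infty$. The unit $\rho$-ball $B$ has covering numbers $O(\eps^{-d-2})$ in the canonical metric of $\widetilde V$. For a Gaussian field that vanishes at a point, covering numbers $O(\eps^{-p})$ imply $\phi=O(\eps^{-p})$ \cite[Lemma 2.2]{T95}. Hence $\phi(\widetilde V;B,\eps)=O(\eps^{-d-2})=o(\eps^{-Q})$.

For all $b\ge1$,
\[
V-V(0)\preceq V_{0,b}-V_{0,b}(0)\preceq V-V(0)+\widetilde V.
\]
By Proposition \ref{prop:jordan}, Lemma \ref{lem:neg} and \eqref{scalar}, both outer fields satisfy $\phi(\,\cdot\,;B,\eps)\sim K^Q\eps^{-Q}$. By \eqref{scale}, $M(V,r)/r$ has the law of $M(V_{0,b},1)$ with $b=r^{-2/\theta}$. So for each fixed $y>0$,
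\begin{equation}\label{chung}
\P\{M(V,r)\le y\psi(r)\}=(\log(1/r))^{-(K/y)^Q+o(1)}\qquad(r\to0).
\end{equation}

If $y<K$, these probabilities are summable along $r=q^{-n}$ for each $q>1$. By the Borel--Cantelli lemma and monotonicity, $\liminf M(V,r)/\psi(r)\ge y/q$ a.s. Let $q\downarrow1$ and $y\uparrow K$.

If $y>K$, choose $p>1$ with $p(K/y)^Q<1$. Set
\[
b_n=e^{-n^p},\qquad r_n=b_n^\theta,\qquad X_n=V_{b_nb_{n+1},\,b_{n-1}b_n}.
\]
The $X_n$ are independent and $X_n\preceq V$. By \eqref{chung} and the second Borel--Cantelli lemma, a.s.\ $M(X_n,r_n)\le y\psi(r_n)$ infinitely often. By \eqref{scale} and \eqref{dudley},
\[
\E M(V-X_n,r_n)/r_n\le C(b_{n+1}/b_n)^{\theta/4}+C(b_n/b_{n-1})^{(1-\theta)/2}\le Ce^{-cn^{p-1}}.
\]
Thus $M(V-X_n,r_n)/\psi(r_n)\to0$ a.s., and the lower limit is at most $y$. Let $y\downarrow K$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:sheet}}

\begin{proof}
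Let $d=\alpha=1$, so that $\theta=3/2$. On $[0,\infty)\times\R$ take independent fields $w_j$, $j\ge1$, with symbols $2(s\wedge t)\lambda k_j(\lambda)$. Put $w^{(n)}=\sum_{j\le n}w_j$ and $w=\sum_jw_j$. Since
\[
\sum_{j\ge1}2\lambda k_j(\lambda)=\lambda^{-1}-\lambda^{-1}(1+\lambda)e^{-\lambda},
\]
the spectral representation of Brownian motion in the variable $x$ gives
\[
\mathbb B(t,x)\overset{\rm law}=w(t,x)-w(t,0)+\int_0^xY(t,y)\,\d y,
\]
where $Y$ is independent of $w$ and has symbol $(s\wedge t)(1+\lambda)e^{-\lambda}$. The last two terms have $\phi=O(\eps^{-2})$ on $I_1$: one is a scalar Brownian motion, and Proposition \ref{prop:basic} applies to $Y$. By Lemma \ref{lem:neg} it suffices to treat $w$.

Realize $V_j$ as the stationary solution of $\d V_j=\Delta V_j\,\d t+\d w_j$. The increments of $V_j-w_j$ have symbol at most $h^2\lambda^2k_j(\lambda)$, so $\phi(V_j-w_j;I_1,\eps)=O(1/\eps)$ for each $j$. Hence $L(n)=\limsup_{\eps\to0}\eps^2\phi(w^{(n)};I_1,\eps)$.

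Next fix $\eps$, and let $\bar w_j$ be the linear interpolation in time of $w_j$ at the multiples of $\eps^{-2}$. Proposition \ref{prop:basic} applies to $\bar w_j$ with $\gamma=1$ and $\sigma=C\eps\ell_j^{1/2}$. Between consecutive interpolation times, $\sum_{j\le n}(w_j-\bar w_j)$ is a bridge. After a time shift it is dominated, in the order $\preceq$, by $w^{(n)}$ on $[0,\eps^{-2}]\times\R$. Therefore
\[
\phi(w^{(n)};[0,S]\times[0,1],1+\eta)\le\lceil S\eps^2\rceil\phi(w^{(n)};I_1,\eps)+CSn2^{n/2}\eps/\eta.
\]
Dividing by $S$ and letting $S\to\infty$, we obtain Lemma \ref{lem:finite} for $w^{(n)}$, with $2^{n/2}$ in place of $2^{n\theta}$. Take $n=\lfloor2\log_2(1/\eps)\rfloor$. It follows that $\liminf\eps^2\phi(w;I_1,\eps)/n^3\ge L_*$.

For the reverse bound, fix $m$ and let $k=\lfloor n/m\rfloor$. We have $w_{j+i}(t,x)\overset{\rm law}=2^{-i/2}w_j(t,2^ix)$. As in Proposition \ref{prop:crit}, for small $\eps$ and $0\le i<k$,
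\[
\phi\Big(\sum_{im<j\le(i+1)m}w_j;I_1,\frac\eps k\Big)\le2^{im}\phi\Big(w^{(m)};I_1,\frac{2^{im/2}\eps}k\Big)\le(L(m)+\eta)k^2\eps^{-2}.
\]
Since $h\le h^{2/3}$ for $h\le1$, Proposition \ref{prop:basic} with $\gamma=3$ gives $\phi(w_j;I_1,\eps)\le C\ell_j^{1/2}\eps^{-3}$. Summing as in Lemma \ref{lem:sum}(1), we get $\phi(\sum_{j>km}w_j;I_1,\eta\eps)\le C_{m,\eta}\eps^{-2}$. By \eqref{sum}, the upper limit is at most $L(m)/m^3$ for every $m$.

Thus $\eps^2\phi(w;I_1,\eps)/n^3\to L_*$. The limit in the corollary is $L_*(2/\log2)^3$, which equals $27\kappa_{1,1}$ by Proposition \ref{prop:crit}.
\end{proof}

\end{document}
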